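# Exact $tt^*$ metrics beyond Toda systems in closed string tachyon condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the $tt^*$ equations of localized tachyon condensation in two families that go beyond the Toda case. For $\mathbb C/\mathbb Z_n$ with all tachyons switched on, the ground state metric is given by the Grunsky matrix of $W^{1/n}$, weighted by Gamma functions. For $\mathbb C^d/\mathbb Z_n$ with any one tachyon, the equations form a matrix Toda chain, and the metric is a rational expression in explicit sums over partitions. All series converge at every coupling and determine the Dabholkar–Vafa tachyon potential. This solves the cases $\mathbb C/\mathbb Z_5\to\mathbb C/\mathbb Z_3$ and $\mathbb C^3/\mathbb Z_n$ left open by Lee and Sin.

## 1. Introduction

A nonsupersymmetric orbifold has tachyons localized at its tip, whose condensation drives it towards less singular spaces [1,2]. Dabholkar and Vafa [3] proposed a potential for this process. It is built from the ground state metric of the mirror Landau-Ginzburg (LG) model, which obeys the $tt^*$ equations [4]. They treated $\mathbb C/\mathbb Z_3\to\mathbb C$ and regarded general deformations as not exactly solvable.

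Lee and Sin [5] showed that $\mathbb C/\mathbb Z_n$ deformed by $x$ or $x^2$, and $\mathbb C^2/\mathbb Z_n$ deformed by $xy$, lead to Toda systems. For $\mathbb C/\mathbb Z_5\to\mathbb C/\mathbb Z_3$ and for $\mathbb C^3/\mathbb Z_n$ they found coupled matrix equations, on which their ansatz failed.

The Toda case of type $A$ is now well understood. Its global solutions and their asymptotics are known [6,7], and so are representations by Fredholm determinants and instanton sums [8,9]. Outside the Toda case the metric has been characterized implicitly. There are integral equations when all vacua are massive and have distinct critical values [10], and there is a Birkhoff factorization that can be solved recursively at small coupling [11]. A recent account describes solutions of Toda type as the limit of present knowledge [12].

In this paper we give closed formulas in two larger families.

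- **Theorem 1** gives the metric of $\mathbb C/\mathbb Z_n$ on its entire deformation space. As a consequence, for large $n$ the inverse metric tends to a Bergman kernel.
- **Theorem 2** gives the metric of $\mathbb C^d/\mathbb Z_n$, for every $d$ and $n$, deformed by any one tachyon. It covers every orbifold flow considered in [5].

Both hold at all couplings, also when massless vacua are present.

We use the description of the metric by periods [4,11,13] and Sabbah's positivity theorem [14]. Writing a space of periods as a graph and expanding its determinant in minors is the method of Segal–Wilson and Gavrylenko–Lisovyy [15]. In conformal theories, $tt^*$ metrics have been obtained by a related orthogonalization [16]. The new step is to find bases in which the graph is explicit.

Section 2 expresses the metric through a Gram matrix. Section 3 treats $\mathbb C/\mathbb Z_n$, section 4 treats $\mathbb C^d/\mathbb Z_n$, and section 5 is a discussion. Appendix A works out the open cases of [5], and appendix B compares the two theorems in an example.

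## 2. Landau-Ginzburg description and the $tt^*$ metric

*The mirror of $\mathbb C^d/\mathbb Z_n$.* Let $\mathbb Z_n$ act with weights $k_i$ coprime to $n$. The mirror [2] is an orbifold of the LG model
$$W=W_0-f,\qquad W_0=\sum_{i=1}^d x_i^n,\qquad f=\sum_{|\nu|<1}t_\nu u^\nu .$$
Here $u_i=x_i^n$, $u^\nu=\prod_i x_i^{n\nu_i}$ and $|\nu|=\sum_i\nu_i$. The ground states of the LG model are
$$\phi_\gamma=u^\gamma\,\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d},\qquad \gamma\in\Big\{\tfrac1n,\dots,\tfrac{n-1}n\Big\}^d .$$
We call such a $\gamma$ a *state*, and write $\{\cdot\}$ for the fractional part. The orbifold keeps the $n-1$ states $\gamma=\{lk/n\}$. Its tachyons are those with $|\gamma|<1$. We compute the metric on all states, and the orbifold metric is a submatrix.

*The $tt^*$ equations.* Let $g_{\gamma'\gamma}=\langle\phi_{\gamma'}|\phi_\gamma\rangle$, and let $C_i$ be multiplication by $\partial W/\partial t_i$. Then
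$$\bar\partial_j(g^{-1}\partial_i g)=[C_i,\;g^{-1}C_j^\dagger g].\tag{2.1}$$
The charge matrix and the tachyon potential [3] are
$$Q=\mathrm{diag}(|\gamma|)-\frac d2-\sum_\nu(1-|\nu|)\,g^{-1}t_\nu\partial_{t_\nu}g,\qquad V=2Q_{\max}.\tag{2.2}$$

*The physical solution.* The solution of (2.1) that belongs to $W$ is defined by periods. Let
$$\mathcal L=\Omega^d[z]\big/(z\,d-dW\wedge)\,\Omega^{d-1}[z]$$
be the Brieskorn lattice, where $\Omega^k$ denotes polynomial forms. It is free over $\mathbb C[z]$ with basis $\phi_\gamma$. For $|z|=1$ put
$$S(\omega',\omega)=\sum_{A,B}\overline{\int_{\Gamma'_A}\omega'(-z)\,e^{W/z}}\;N^{AB}\int_{\Gamma_B}\omega(z)\,e^{-W/z}.$$
The $\Gamma_B$ and $\Gamma'_A$ are bases of cycles on which the integrands decay, and $N$ is a constant multiple of their inverse intersection matrix. We use two known facts.

**(i)** [4] For $f=0$ and a suitable constant in $N$, the pairing is $S(\phi_{\gamma'},\phi_\gamma)=g^0_{\gamma'\gamma}$, where
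$$g^0_{\gamma'\gamma}=\delta_{\gamma'\gamma}\prod_i c(\gamma_i),\qquad c(s)=\frac{\Gamma(s)}{\Gamma(1-s)} .$$

**(ii)** [14, §4] For tame $W$, the lattice with the pairing $S$ is a pure polarized twistor structure. Our $W$ is tame because its leading part $W_0$ has an isolated critical point. Explicitly, $\mathcal L$ has a frame $\epsilon_\gamma\equiv\phi_\gamma \pmod z$, holomorphic near $|z|\le1$, in which $S$ is independent of $z$ and positive definite.

The constant matrix $S(\epsilon_{\gamma'},\epsilon_\gamma)$ is the $tt^*$ metric $g$. It is real analytic in the couplings, and satisfies (2.1) and the reality condition [13].

*The metric as an inverse Gram matrix.* Since $\deg f<n$, the same cycles serve for $W$ and $W_0$, and $e^{f/z}$ may be expanded under the integral. Integration by parts against $e^{-W_0/z}$ replaces $u^\beta\bigwedge dx_i/x_i$ by
$$e(\beta)=\prod_i\frac{\Gamma(\beta_i)}{\Gamma(\{\beta_i\})}\;z^{\sum_i\lfloor\beta_i\rfloor}\,\phi_{\{\beta\}}\tag{2.3}$$
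if no $\beta_i$ is an integer, and by zero if some $\beta_i$ is a positive integer. The rule also holds for negative non-integer $\beta_i$ on contours that avoid the origin.

Applying this rule to $\omega e^{f/z}$ gives a vector $\iota(\omega)$, holomorphic in $z\neq0$. Its periods for $W_0$ are the periods of $\omega$ for $W$. Hence the matrix with columns $\iota(\phi_\gamma)$ is invertible for $z\ne0$, and
$$S(\omega',\omega)=\iota(\omega')(-z)^\dagger\,g^0\,\iota(\omega)(z).$$

On vector functions on the unit circle, let $\|v\|^2$ be the mean of $v^\dagger g^0v$. Let $\langle v',v\rangle$ be the mean of $v'(-z)^\dagger g^0v(z)$, which is an indefinite Hermitian form. The vectors $z^k\phi_\gamma$ are orthogonal for both. The reflection formula for $\Gamma$ gives
$$\langle z^ke(\beta),z^ke(\beta)\rangle=(-1)^k\prod_i c(\beta_i),\tag{2.4}$$
and $\|z^ke(\beta)\|^2$ is the absolute value of this number.

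Let $\mathcal H$ be the closure of $\iota(\mathcal L)$, so that $\mathcal H/z\mathcal H$ is the space of ground states. A Riesz basis is the image of an orthonormal basis under a bounded invertible map.

**Lemma.** *Let $(v_m)$ be a Riesz basis of $\mathcal H$. Put $G_{mm'}=\langle v_m,v_{m'}\rangle$, and write $v_m\equiv\sum_\gamma U_{\gamma m}\,\iota(\phi_\gamma)$ modulo $z\mathcal H$. Then $G$ is boundedly invertible and*
$$g^{-1}=U\,G^{-1}U^\dagger .\tag{2.5}$$

*Proof.* By (ii), the vectors $z^k\iota(\epsilon_\gamma)$ with $k\ge0$ form a Riesz basis. For it, $G=\bigoplus_k(-1)^kg$ and $U$ is the projection on $k=0$, so (2.5) holds. A bounded invertible change of basis $T$ sends $G$ to $T^\dagger GT$ and $U$ to $UT$. This leaves (2.5) unchanged. ∎

## 3. The $tt^*$ metric for $\mathbb C/\mathbb Z_n$

### 3.1 Deformation by all tachyons

Take
$$W=x^n-\sum_{k=0}^{n-1}t_kx^k ,$$
with ground states $x^{a-1}dx$, $1\le a\le n-1$. Near infinity $y=W^{1/n}=x+O(1)$ is a coordinate. Define the Faber polynomials and Grunsky coefficients [17] by
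$$F_m=(y^m)_+,\qquad B_{ml}=\frac1{2\pi i}\oint y^l\,dF_m\qquad(m,l\ge1).$$
Here $(\cdot)_+$ is the polynomial part in $x$, and the contour is a large circle. The $B_{ml}$ are polynomials in the $t_k$.

The identity $\oint y^l\,dy^m=0$ shows that $B$ is symmetric. If $n$ divides $l$, then $y^l$ is a polynomial and $B_{ml}=0$. Since $F_m-y^m=O(1/y)$, integration by parts gives
$$F_m=y^m-\sum_{l\ge1}\frac{B_{ml}}l\,y^{-l}.\tag{3.1}$$

In $\mathcal L$ we have $z\,dP=P\,dW$ for every polynomial $P$. So $\mathcal L$ is spanned over $\mathbb C$ by the $dF_m$. Those with $n\,|\,m$ are differentials of powers of $W$ and vanish in $\mathcal L$. From now on $m$ and $l$ run over the positive integers not divisible by $n$.

Push the cycles into the region where (3.1) converges uniformly. There $e^{-W/z}=e^{-y^n/z}$, so (2.3) applies in the variable $y$:
$$\iota(dF_m)=m\,e\big(\tfrac mn\big)+\sum_l B_{ml}\,e\big(-\tfrac ln\big).\tag{3.2}$$
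Introduce the diagonal matrix $D$ with entries
$$D_m=\frac{\Gamma(1-m/n)}{m\,\Gamma(1+m/n)} .$$
Then $m^2c(m/n)=n/D_m$ and $c(-l/n)=-nD_l$. By (2.4), the Gram matrix of the vectors (3.2) is
$$G=n\,(D^{-1}-\bar BDB).\tag{3.3}$$

The reflection formula and $|\sin(\pi m/n)|\ge2/n$ give
$$|D_m|\le\frac{\pi}{2\,\Gamma(1+m/n)^2}.\tag{3.4}$$
Cauchy's estimate gives $|B_{ml}|\le A^{m+l}$, with $A$ locally bounded in the couplings. So $|D|^{1/2}B|D|^{1/2}$ is Hilbert–Schmidt.

The vectors $|D_m|^{1/2}\iota(dF_m)/\sqrt n$ are therefore the graph of a bounded operator, from the orthonormal modes with $m>0$ to the orthogonal negative modes. They form a Riesz basis of $\mathcal H$, and the Lemma applies. The entry $U_{am}$ is the coefficient of $x^{a-1}$ in the remainder of $F_m'$ modulo $W'$.

It follows that $\tau=\det(1-D\bar BDB)$ never vanishes. Here operators are understood after conjugation by $|D|^{1/2}$. Since $\tau$ is real and equals $1$ at $t=0$, it is positive.

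Finally, expand $\tau$ by the Cauchy–Binet formula. Do the same for the term linear in $\varepsilon$ of $\det\big(1-D\bar BDB+\varepsilon DU_b^\dagger U_a\big)$, where $U_a$ is the $a$-th row of $U$. The same expansions with $|D|$ in place of $D$ and all signs positive are again finite determinants. With the Cauchy–Schwarz inequality for $a\neq b$, this gives absolute convergence. We have proved the following.

**Theorem 1.** *For all values of the couplings, $\tau>0$ and*
$$g^{-1}=\frac1n\,U\,(1-D\bar BDB)^{-1}D\,U^\dagger .\tag{3.5}$$
*Explicitly, summing over finite index sets $S,T$ and writing $D_S=\prod_{m\in S}D_m$,*
$$\tau=\sum_{|S|=|T|}(-1)^{|T|}D_SD_T\,|\det B_{ST}|^2,$$
$$(g^{-1})_{ab}=\frac1{n\tau}\sum_{|S|=|T|+1}(-1)^{|T|}D_SD_T\,\det[B_{ST}|U_a]\;\overline{\det[B_{ST}|U_b]} .$$
*Here $[B_{ST}|U_a]$ is the submatrix $B_{ST}$ with the column $(U_{am})_{m\in S}$ appended. Both series converge absolutely.*

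No assumption on the critical points of $W$ was made. The formula therefore includes the flows to every daughter orbifold $\mathbb C/\mathbb Z_k$, and (2.2) gives their potential.

### 3.2 The limit of a narrow cone

Let $W_n$ be monic polynomials of degree $n\to\infty$, with zeros in a fixed disc $|x|\le\delta<1/4$. Suppose that their normalized zero counting measures converge weakly to $\mu$. Then $W_n^{1/n}$ converges on $|x|>\delta$ to
$$y=x\exp\int\log(1-\zeta/x)\,d\mu(\zeta).$$
There $\mathrm{Re}(xy'/y)>0$, so $y$ is univalent. The curve $|y|=1$ is an analytic Jordan curve, bounding a domain $\mathcal O$.

Choose radii $3\delta<s_1<s_0<1-\delta$ and put $s=s_0+\delta<1$. On $|x|=s_0$ we have $|W_n|^{1/n}\le s$. Hence $|F_m'|\le As^m$ on $|x|\le s_1$, and $|B_{ml}|\le As^{m+l}$, with $A$ independent of $n$.

The remainder of $F'_m$ modulo $W_n'$ is
$$\frac1{2\pi i}\oint_{|\xi|=s_1}F_m'(\xi)\Big(1-\frac{W_n'(x)}{W_n'(\xi)}\Big)\frac{d\xi}{\xi-x}.$$
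The zeros of $W_n'$ also lie in the disc of radius $\delta$. So $|W_n'(x)/W_n'(\xi)|\le1$ for $|x|\le\delta$, and the remainder is $O(s^m)$ there, uniformly in $n$. For $m<n$ it equals $F_m'$.

By (3.4) the $D_m$ are uniformly bounded, and $D_m\to1/m$. By dominated convergence, the operator in (3.5) tends in trace norm to $\bar bb$, where $b_{ml}=B_{ml}/\sqrt{ml}$ is the Grunsky operator of $y$. For an analytic curve $\|b\|<1$ [17], so the resolvent converges too.

Green's formula and (3.1) show that $\pi(1-\bar bb)$ is the Gram matrix of the functions $F_m'/\sqrt m$ in $L^2(\mathcal O)$. Polynomials are dense among square integrable holomorphic functions on $\mathcal O$, so the inverse Gram matrix gives the Bergman kernel $K_{\mathcal O}$. This proves:

**Corollary.** *For $|x|,|x'|\le\delta$,*
$$n\sum_{a,b}x^{a-1}(g^{-1})_{ab}\,\bar x'^{\,b-1}\;\longrightarrow\;\pi K_{\mathcal O}(x,x'),\qquad\tau\longrightarrow\det(1-\bar bb).$$

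The last determinant is known to equal $e^{-I^L/12}$, where $I^L$ is the Loewner energy of the boundary curve [18].

## 4. The $tt^*$ metric for $\mathbb C^d/\mathbb Z_n$

Now take any state $\nu$ with $|\nu|<1$, and put
$$W=\sum_i x_i^n-t\,u^\nu,\qquad\kappa=1-|\nu|,\qquad r=|t|^2>0 .$$

### 4.1 Block structure

For a state $\gamma$ and an integer $j$, put
$$\gamma(j)=\gamma+j\nu,\qquad \ell(j)=\sum_i\lfloor\gamma_i(j)\rfloor-j .$$
Let $\Lambda$ be the set of $j$ for which no $\gamma_i(j)$ is an integer. For $j\in\Lambda$ write $\phi_j=\phi_{\{\gamma(j)\}}$. We call the vectors $z^{\ell(j)}\phi_j$ the *chain* of $\gamma$, and we call $\gamma$ *leading* if $\ell(j)>0$ for all $j<0$.

The chains of the leading states partition the vectors $z^k\phi_\gamma$, $k\in\mathbb Z$. To see this, consider the bijection
$$\sigma(k,\gamma)=\Big(k-1+\sum_i\lfloor\gamma_i+\nu_i\rfloor,\ \{\gamma+\nu\}\Big)$$
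of $\mathbb Z\times\{0,\frac1n,\dots,\frac{n-1}n\}^d$. It satisfies $\sigma^j(0,\gamma)=(\ell(j),\{\gamma(j)\})$.

The first entry drops by at most $1$ in one step, and by exactly $n\kappa$ in $n$ steps. So each orbit has a first point of the form $(0,\gamma)$. The step into this point has no carry, so $\gamma_i\ge\nu_i>0$. Thus $\gamma$ is a state, and it is the leading state of that orbit.

Fix a leading $\gamma$. For $j\in\Lambda$ put $e_j=z^{-j}e(\gamma(j))$, which is a multiple of $z^{\ell(j)}\phi_j$. By (2.4),
$$\langle e_j,e_j\rangle=w(j):=(-1)^j\prod_ic(\gamma_i(j)).$$
For $a\in\Lambda$, expanding $e^{tu^\nu/z}$ and using (2.3) gives
$$\Phi_a:=\iota\big(t^az^{\ell(a)}\phi_a\big)=\sum_{j\in\Lambda}t^j\Big[\frac{R_a(s)}{\Gamma(s+1)}\Big]_{s=j}e_j ,\tag{4.1}$$
where $R_a$ is the rational function
$$R_a(s)=\frac{\Gamma(s+1)}{\Gamma(s-a+1)}\prod_i\frac{\Gamma\big(\gamma_i+s\nu_i-\lfloor\gamma_i(a)\rfloor\big)}{\Gamma(\gamma_i+s\nu_i)} .\tag{4.2}$$
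Its degree at infinity is $-\ell(a)$.

Each $\Phi_a$ stays within its chain. So $\mathcal H$ is an orthogonal sum over chains, and by the Lemma $g$ is block diagonal. The summand of $\gamma$ is the closed span of the $\Phi_a$ with $\ell(a)\ge0$, that is, with $a<0$ or $a\in J$, where
$$J=\{a\in\Lambda:\ a\ge0,\ \ell(a)\ge0\},\qquad I=\{a\in J:\ \ell(a)=0\}.$$
Both sets are finite. The block of $g$ consists of the states $\phi_a$ with $a\in I$. We write it as
$$M_{ab}=\bar t^{\,a}t^b\,\langle\phi_a|\phi_b\rangle\qquad(a,b\in I).$$

### 4.2 Solution for any one tachyon

The main point is that the infinitely many $\Phi_a$ with $a<0$ can be exchanged for vectors of Cauchy type. For $a<0$,
$$R_a(s)=\frac{\prod_i\prod_{0\le q<-\lfloor\gamma_i(a)\rfloor}(\gamma_i+s\nu_i+q)}{(s+1)(s+2)\cdots(s-a)} .$$
This vanishes at infinity, because $\ell(a)>0$.

Suppose $a<j<0$ and $j\notin\Lambda$. Then some $\gamma_i(j)$ is an integer with $\lfloor\gamma_i(a)\rfloor<\gamma_i(j)\le0$, so the numerator cancels the pole at $s=j$. The pole at $s=a$ is not cancelled, since $a\in\Lambda$.

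Thus $R_a$ is a linear combination of the $1/(s-j)$ with $j\in\Lambda$ and $a\le j<0$, and this change of basis is triangular and invertible. Write $j=-h-1$. The derivative of $1/\Gamma(s+1)$ there is $(-1)^hh!$. So the $\Phi_a$ with $a<0$ have the same span as the vectors
$$v_h=(-1)^hh!\,t^{-h-1}e_{-h-1}+\sum_p\frac{t^p}{p!\,(p+h+1)}\,e_p .\tag{4.3}$$
Here and below, $p$ runs over $p\ge0$ with $p\in\Lambda$, and $h$ runs over $h\ge0$ with $-h-1\in\Lambda$.

Put
$$\alpha_p=\frac{w(p)\,r^p}{(p!)^2},\qquad\beta_h=\frac{r^{h+1}}{w(-h-1)\,(h!)^2}.\tag{4.4}$$
We have $|c(s)|\le\Gamma(s)^2/\pi$ for $s>0$, and $1/|c(s)|\le\Gamma(1-s)^2/\pi$ for $s<1$. By Stirling's formula,
$$|\alpha_p|\le\frac{A^{p+1}r^p}{(p!)^{2\kappa}},\qquad|\beta_h|\le\frac{(Ar)^{h+1}}{(h!)^{2\kappa}}\tag{4.5}$$
for a constant $A$.

The vectors $|\beta_h|^{1/2}v_h$ are therefore the graph of a Hilbert–Schmidt operator. The $\Phi_a$ with $a\in J$ are linearly independent and involve only $e_p$ with $p\ge0$. Together these vectors form a Riesz basis of the summand.

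The $v_h$, and the $\Phi_a$ with $a\in J\setminus I$, lie in $z\mathcal H$. So the Lemma gives
$$M^{-1}=(G^{-1})_{I\times I}.\tag{4.6}$$
By (4.1) and (4.3), the Gram matrix of the $v_h$ and $\Phi_a$ is
$$G=\mathrm{diag}(\beta^{-1},0)+X^T\alpha X,\qquad X_{ph}=\frac1{p+h+1},\qquad X_{pa}=R_a(p).$$

For finite sets $P$ of indices $p$ and $H$ of indices $h$, let $\Delta$ denote the Vandermonde product and define
$$\rho(P,H)=\frac{\Delta(P)^2\,\Delta(H)^2}{\prod_{p\in P,\,h\in H}(p+h+1)^2}\prod_{p\in P}\alpha_p\prod_{h\in H}\beta_h ,$$
$$\chi_a(P,H)=\sum_{p\in P}R_a(p)\,\frac{\prod_{h\in H}(p+h+1)}{\prod_{p'\in P\setminus p}(p-p')} .$$

Let $G_-$ be the block of $G$ indexed by the $h$. The Cauchy–Binet formula and Cauchy's determinant give
$$Z:=\det(\beta G_-)=\sum_{|P|=|H|}\rho(P,H).\tag{4.7}$$
For $|P|=|H|+1$, expansion along the last column gives
$$\det X_{P,\,H\cup a}=\pm\,\chi_a(P,H)\,\frac{\Delta(P)\Delta(H)}{\prod(p+h+1)},$$
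with a sign independent of $a$. So the determinant of $\beta G_-$, bordered by row $a$ and column $b$, is
$$Z_{ab}=\sum_{|P|=|H|+1}\rho(P,H)\,\chi_a(P,H)\,\chi_b(P,H).\tag{4.8}$$

Replacing $\alpha,\beta$ by their absolute values turns $Z$ and $Z_{aa}$ into determinants of the same kind. These are finite by (4.5), since $R_a(p)$ is bounded for $a\in J$. With the Cauchy–Schwarz inequality, all the series converge absolutely for every complex $r$.

If $Z\neq0$, then $G_-$ is invertible and its Schur complement in $G$ is $(Z_{ab}/Z)_{a,b\in J}$. The inverse of this matrix is $(G^{-1})_{J\times J}$. If $J=I$, the block $(G^{-1})_{J\times J}=M^{-1}$ is invertible, which forces $G_-$ to be invertible. Combining this with (4.6), we obtain the following.

**Theorem 2.** *The metric of $W=\sum_ix_i^n-tu^\nu$ is block diagonal, with one block for each leading state. The series (4.7) and (4.8) are entire in $r$, with $Z(0)=1$. Wherever $Z(r)\ne0$,*
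$$M^{-1}=Z\cdot\Big[\big((Z_{ab})_{a,b\in J}\big)^{-1}\Big]_{I\times I}.\tag{4.9}$$
*At the isolated zeros of $Z$, if any, the metric follows by continuity. If $J=I$, which always holds for $d=1$, then $Z>0$ for all $t$ and*
$$M_{ab}=Z_{ab}/Z .$$

The pairs $(P,H)$ in (4.7) are the Frobenius coordinates of partitions. So $Z$ is a deformed Plancherel sum of the type studied by Orlov and Scherbin [19].

### 4.3 The matrix Toda chain and the potential

Fix a chain. For each $k$, let $M_k$ be the metric on the vectors $t^a\phi_a$ with $a\in\Lambda$ and $\ell(a)=k$. Up to a power of $r$, this is one of the blocks in Theorem 2, so it is a real function of $r$.

Multiplication by $\xi=tu^\nu$ sends $t^j\phi_j$ to $t^{j+1}\phi_{j+1}$, times one factor $u_i$ for each carry. In the chiral ring $u_i=\nu_i\xi$. Starting from $\xi\,t^a\phi_a$ and repeating this step, the power of $\xi$ at position $j$ is $1+\ell(j)-\ell(a)$. All forms that occur are polynomial, also when $j\notin\Lambda$.

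The process stops at the first $b>a$ with $\ell(b)=\ell(a)-1$. The last step has no carry, so $b\in\Lambda$, and
$$\xi\cdot t^a\phi_a=\prod_i\nu_i^{\lfloor\gamma_i(b)\rfloor-\lfloor\gamma_i(a)\rfloor}\;t^b\phi_b .$$
This defines a constant matrix $C_k$ from level $k$ to level $k-1$. With $\theta=r\,d/dr$, equation (2.1) becomes
$$\theta\big(M_k^{-1}\theta M_k\big)=C_{k+1}M_{k+1}^{-1}C_{k+1}^TM_k-M_k^{-1}C_k^TM_{k-1}C_k,\qquad M_{k-n\kappa}=r^nM_k .\tag{4.10}$$
This is a periodic matrix Toda chain, and Theorem 2 gives its physical solution. The Toda systems of [5] are the cases $n|\nu|\le2$.

For $a\in I$ the charge of $\phi_a$ is $|\gamma|-\kappa a$. Inserting this in (2.2), the block of $Q$ is conjugate to $|\gamma|-\frac d2-\kappa M^{-1}\theta M$. Therefore
$$V(t)=2\max_\gamma\Big[\,|\gamma|-\frac d2-\kappa\,\lambda_{\min}\big(M^{-1}\theta M\big)\Big],\tag{4.11}$$
where $\gamma$ runs over the leading states of the orbifold and $\lambda_{\min}$ is the smallest eigenvalue.

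## 5. Discussion

We have obtained the $tt^*$ metric, and with it the tachyon potential, for every deformation of $\mathbb C/\mathbb Z_n$ and for every one-tachyon deformation of $\mathbb C^d/\mathbb Z_n$. The reality condition was the main obstacle in [5]. Here it never has to be solved, because it is built into the pairing $S$.

The infrared boundary conditions also hold automatically. By a theorem of Sabbah [20], the eigenvalues of $Q$ tend at large scale to the Ramond charges of the critical points of $W$. For $\mathbb C/\mathbb Z_5\to\mathbb C/\mathbb Z_3$, the potential (4.11) therefore runs from $3/5$ to $1/3$.

Two questions remain open. We have not extracted the large-$t$ corrections from our series. We also have no closed form for several simultaneous tachyons when $d\ge2$. The Lemma still applies there, but we do not know an analogue of the bases (3.2) and (4.3).

## Appendix A. The open cases of Lee and Sin

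In both examples the orbifold metric has two $2\times2$ blocks. In the notation of [5], their off-diagonal entries are $b_1,b_2$, and $a_1,a_2$ are the norms of the two lowest states. The reality condition fixes the sum $b_1/a_1+b_2/a_2$, and the ansatz of [5] divides it into equal halves.

### A.1 $\mathbb C/\mathbb Z_5\to\mathbb C/\mathbb Z_3$

Let $W=x^5-tx^3$ and $c_m=c(m/5)$. The leading states are $\gamma=3/5$ and $\gamma=4/5$. Both have $I=J=\{0,1\}$, so $M_{ab}=Z_{ab}/Z$.

For $\gamma=3/5$ the block is $(x^3,x)$ and $R_1(s)=5s/(3s-2)$. We have $\alpha_1=c_1r/25$ and $\alpha_2=-4c_4r^2/25$, and $h=0$ is excluded. Hence
$$Z_{01}=\tfrac15c_1r-\tfrac25c_4r^2+O(r^3),\qquad Z_{11}=c_1r-c_4r^2+O(r^3).$$

For $\gamma=4/5$ the block is $(x^4,x^2)$ and $R_1(s)=5s/(3s-1)$. We have $\alpha_0=c_4$, $\alpha_1=4c_2r/25$ and $\beta_0=-r/c_1$, and $p=2$ is excluded. Hence
$$Z_{01}=\tfrac25c_2r-\frac{c_2c_4}{5c_1}r^2+O(r^3),\qquad Z_{11}=c_2r-\frac{c_2c_4}{c_1}r^2+O(r^3).$$

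With $\varepsilon=c_4r/c_1$, this gives
$$\frac{b_1}{a_1}=\frac{3t}5\Big(\frac{1-\varepsilon}3+O(r^2)\Big),\qquad\frac{b_2}{a_2}=\frac{3t}5\Big(\frac{2+\varepsilon}3+O(r^2)\Big).$$
The sum is $3t/5$, which is the constraint of [5] in our normalization. The fractions start at $1/3$ and $2/3$ and depend on the coupling. This explains the failure of the ansatz.

### A.2 $\mathbb C^3/\mathbb Z_n$

Let $W=x_1^n+x_2^n+x_3^n-tx_1x_2x_3$ with $n\ge5$. The orbifold states are $(x_1x_2x_3)^m$, and the leading ones have $3\le m\le n-1$. For $m\le n-3$ the blocks have size one.

For $m=n-2$ we have $I=J=\{0,3\}$ and $R_3(3)=6n^3$. The leading terms come from $P=\{3\}$, so
$$M_{03}/M_{33}=\frac1{6n^3}+O(r).$$

For $m=n-1$ we have $I=\{0,3\}$ and $J=\{0,2,3\}$, so the full formula (4.9) is needed. Here $R_2(2)=2n^3$, $R_3(2)=0$ and $R_2(3)=R_3(3)=3n^3/4$. To leading order,
$$M_{03}=Z_{03}-\frac{Z_{02}Z_{23}}{Z_{22}}=\frac58\cdot\frac{3n^3}4\,\alpha_3,\qquad M_{33}=\Big(\frac{3n^3}4\Big)^2\alpha_3 .$$
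Therefore
$$\frac{b_1}{a_1}=\Big(\frac tn\Big)^3\Big(\frac16+O(r)\Big),\qquad\frac{b_2}{a_2}=\Big(\frac tn\Big)^3\Big(\frac56+O(r)\Big).$$
The fractions again sum to one, and again they are not equal.

## Appendix B. A sample calculation

Let $W=x^3-tx$ and $c=c(1/3)$. We compute the norm $g_{11}$ of $dx$ from both theorems.

In Theorem 1 we have $B_{11}=-t/3$, $D_1=3/c$, $D_5=-27c/100$ and $U_{15}=-5t^2/9$. These give
$$g_{11}^{-1}=(c-r/c)^{-1}-\frac{c\,r^2}{36}+O(r^3).$$

In Theorem 2 we have $\alpha_0=c$, $\alpha_1=-r/c$ and $\beta_1=-cr^2/9$, while $p=2$ and $h=0$ are excluded. These give
$$g_{11}=\frac{c-r/c}{1-c^2r^2/36}+O(r^3).$$

The two results agree. They satisfy the $tt^*$ equation
$$\partial_r\,r\,\partial_r\log g_{11}=-g_{11}^{-2}+\frac r9\,g_{11}^2$$
through order $r$, where both sides equal $-c^{-2}-2rc^{-4}+rc^2/9$. The potential is $V=\frac13-\frac43\,r/c^2+O(r^2)$, in agreement with [3].
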